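\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1.}}
\newcommand{\prf}{\par\bigskip\noindent{\bf {\em Proof.}} }
\numberwithin{equation}{section}

\begin{document}

\title[Commuting $n$-tuples modulo Hybrid Normed Ideals]{Commuting $n$-tuples of Operators modulo \\ Hybrid Normed Ideals: \\ Complete Unitary Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify $n$-tuples of commuting self-adjoint operators, bounded or not, up to unitary equivalence modulo a large class of hybrid normed ideals, and we compute the distance between their unitary orbits up to a constant factor. The invariants are the absolutely continuous part, the essential spectrum, and the discrete spectrum up to displacements which lie in the ideal. If one of the two $n$-tuples has no discrete spectrum, the classification holds for every separable normed ideal, the trace class included.
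\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

In \cite{V4} Voiculescu used weak wave operators to show that the Lebesgue absolutely continuous part of an $n$-tuple of commuting hermitian operators survives perturbations from $(\cC^-_{p_1},\dots,\cC^-_{p_n})$, where $p_1^{-1}+\dots+p_n^{-1}=1$. Behind this theorem, and behind the related results in \cite{V1}, \cite{V2}, \cite{V3}, \cite{X1}, \cite{X2}, \cite{BV}, is the question of when two commuting $n$-tuples are unitarily equivalent modulo given ideals. For one operator and the trace class the question was answered by Carey and Pincus \cite{CP}. Here we answer it for arbitrary $n$ and a class of ideals which contains those of \cite{V4}.

We show (Theorem~4.1) that two commuting $n$-tuples are equivalent if and only if three conditions hold: their absolutely continuous parts relative to the ideals are unitarily equivalent, their essential spectra coincide, and their isolated eigenvalues can be paired, with each other or with points of the essential spectrum, so that the displacements in the $j$-th coordinate belong to the $j$-th ideal. The norm of the best pairing gives the distance between the unitary orbits up to a constant factor. The theorem covers every hybrid $n$-tuple of ideals with Boyd indices in $(1,\infty)$. It also covers every single ideal with lower Boyd index $>1$, for instance the Macaev ideal. The operators may be unbounded. When one of the $n$-tuples has no discrete spectrum we obtain the classification for every single separable normed ideal (Theorem~4.2). For ideals with lower Boyd index $1$ and two arbitrary $n$-tuples, and for the remaining hybrid cases, we prove that the three conditions are sufficient, but not that they are all necessary.

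The invariance of absolutely continuous parts and the absorption of singular parts are taken from the work of Voiculescu and Xia, and together they settle the case where neither $n$-tuple has discrete spectrum. What has to be found is how isolated eigenvalues can move. For one operator the order of the real line gives the answer \cite{K}. For normal operators, pairings go back to Hoffman and Wielandt in the Hilbert--Schmidt norm (\cite{HW}, \cite{BE}) and to Bhatia, Davis and McIntosh in the operator norm (\cite{BDM}, \cite{D}). For general ideals \cite{ADT} treats unitary operators, and normal operators whose difference is normal. As in \cite{BDM}, we combine a Fourier transform with a marriage argument. The new point is a dimension inequality which is local in the spectrum and involves all scales at once, so that it can serve as the cut condition in a network.

There are three sections after this introduction. Section~\ref{sec2} constructs the pairing. Section~\ref{sec3} bounds, in every normed ideal, the distances from the perturbed eigenvalues to the unperturbed spectrum. Section~\ref{sec4} contains the classification.

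Our notation for ideals follows \cite{V3}. If $\Phi$ is a symmetric norming function, $\cG_\Phi^{(0)}$ is the closure of the finite rank operators in the norm $|\ |_\Phi$, and $\ell_\Phi^{(0)}$ is the corresponding sequence space. An element $\varphi\in\cF([n])$ is an $n$-tuple of norming functions. For $X=(X_1,\dots,X_n)$ we write $X\in\cG_\varphi^{(0)}$ if $X_j\in\cG^{(0)}_{\varphi(j)}$ for all $j$, and $|X|_\varphi=\max_j|X_j|_{\varphi(j)}$. Hilbert spaces are separable, and distances in $\bbR^n$ refer to the maximum norm.

\section{Pairing of discrete spectra}
\label{sec2}

By a {\em commuting $n$-tuple} $\tau=(\tau(1),\dots,\tau(n))$ we mean self-adjoint operators, possibly unbounded, which have a joint spectral measure $E$ on $\bbR^n$. The spectrum $\sigma(\tau)$ is the support of $E$. The essential spectrum $\sigma_e(\tau)$ consists of the points all of whose neighborhoods have spectral projections of infinite rank. The remaining points of $\sigma(\tau)$ are isolated joint eigenvalues of finite multiplicity and form the {\em discrete spectrum}.

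In this section and the next, $\tau$ and $\tau'$ are commuting $n$-tuples on $\cH$, with spectral measures $E$ and $E'$, and $\tau'(j)=\tau(j)+X_j$ with $X_j$ compact and hermitian. For a compact operator $Y$ with singular values $s_1(Y)\ge s_2(Y)\ge\dots$ we put
\[
|Y|_{(m)}=s_1(Y)+\dots+s_m(Y),\qquad \bar s_m(Y)=m^{-1}|Y|_{(m)}.
\]
For $h\in\bbR^n$ let $e_h(x)=\exp(ih\cdot x)$ and $|h|_1=\sum_j|h_j|$. The self-adjoint operators $h\cdot\tau$ and $h\cdot\tau'$ given by functional calculus differ by $h\cdot X$, because the intersection of the domains of the $\tau(j)$ is a core for both. Hence
\begin{equation}\label{duh}
e_h(\tau')-e_h(\tau)=i\int_0^1e_{uh}(\tau')\,(h\cdot X)\,e_{(1-u)h}(\tau)\,du.
\end{equation}
This operator is compact and depends norm continuously on $h$. So $\Delta f=f(\tau')-f(\tau)$ is compact for $f\in C_c^\infty(\bbR^n)$, and it follows that $\sigma_e(\tau)=\sigma_e(\tau')$.

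A {\em pairing} of two commuting $n$-tuples with the same essential spectrum $K$ is a finite or countable family $(a_i,b_i)_i$ of points of $\sigma(\tau)\times\sigma(\tau')$ with the following property. Each point outside $K$ occurs among the $a_i$ as many times as its multiplicity for $\tau$, and among the $b_i$ as many times as its multiplicity for $\tau'$. Points of $K$ may occur any number of times, as in the extended enumerations of \cite{K}.

A {\em scale} for $X$, with constant $L\ge2$, consists of numbers $r_j(k)>0$ and integers $m_k\ge0$, for $1\le j\le n$ and $k\ge0$, such that
\begin{equation}\label{scale}
m_0=0,\qquad 2\le \frac{r_j(k)}{r_j(k+1)}\le L,\qquad \bar s_{m_k+1}(X_j)\le r_j(k).
\end{equation}
We fix a scale. After rounding upwards and doubling $L$, we may assume that all the $r_j(k)$ are powers of $2$.

Let $\kappa$ be a large number, to be chosen depending only on $n$ and $L$. Put $\|x\|_k=\max_j|x_j|/(\kappa r_j(k))$, so that
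\[
2\|x\|_k\le\|x\|_{k+1}\le L\|x\|_k .
\]
Let $\cD_k$ be the grid of half-open boxes with sides $\kappa r_1(k),\dots,\kappa r_n(k)$ and a vertex at the origin. Its members are the boxes of {\em level} $k$. Each box of level $k\ge1$ lies in one box of level $k-1$, its parent. For $Q\in\cD_k$ let $Q(c)$ be the closed $c$-neighborhood of $Q$ for $\|\ \|_k$, and let $Q^*=Q(3L)$.

We now attach a capacity to each box. Let $w$ be the probability density on $\bbR^n$ proportional to $(1+|h|_1)^{-n-2}$. Put $h^{(k)}=(h_j/(\kappa r_j(k)))_j$ and
\[
G_k=\int(\Delta e_{h^{(k)}})^*(\Delta e_{h^{(k)}})\,w(h)\,dh,\qquad
\varepsilon=\frac2\kappa\int|h|_1\,w(h)\,dh .
\]
Then $G_k$ is compact and positive. By \eqref{duh}, \eqref{scale} and $\|\Delta e_h\|\le2$ we have $\bar s_{m_k+1}(G_k)\le\varepsilon$. For $Q\in\cD_k$ let $\nu_Q$ be the number of eigenvalues of $E(Q)G_kE(Q)$ which exceed $\varepsilon$. Taking the block diagonal part of an operator does not increase the norms $|\ |_{(m)}$, and so
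\begin{equation}\label{cap}
\sum_{Q\in\cD_k}\nu_Q\le m_k .
\end{equation}

\head{2.1. Proposition} {\em There is $\kappa=\kappa(n,L)$ for which the following holds. Let $S$ be a finite subset of the discrete spectrum of $\tau$ and let $T\subset\bbR^n$ be a closed set disjoint from $S$. Let $\cQ$ be the set of boxes $Q$, of all levels, such that $Q^*$ meets both $S$ and $T$. Then
\[
\rank E(S)\le\rank E'(\bbR^n\setminus T)+\sum_{Q\in\cQ}\nu_Q .
\]}

\prf Call a box $Q$ {\em free} if $Q(2)$ misses at least one of the sets $S,T$. A box contained in a free box is free. Since $\dist(S,T)>0$, all boxes of sufficiently high level are free. Thus the maximal free boxes form a locally finite partition $\cW$ of $\bbR^n$. If $Q\in\cW$ has positive level, then its parent $\hat Q$ is not free and $\hat Q(2)\subset Q^*$, so that $Q\in\cQ$. Boxes of level $0$ have capacity $0$ by \eqref{cap}. It is therefore enough to prove the inequality with $\cW$ in place of $\cQ$.

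For $Q,Q'\in\cW$ write $Q\sim Q'$ if $Q(1)$ and $Q'(1)$ have a common point $x$. In this case their levels $k,k'$ differ by at most $2$. Indeed, suppose that $k'\ge k+3$ and let $\hat Q'$ be the parent of $Q'$. Every $y\in\hat Q'(2)$ satisfies $\|y-x\|_{k'-1}\le4$, hence $\|y-x\|_k\le1$. So $\hat Q'(2)\subset Q(2)$, which is impossible because $Q$ is free and $\hat Q'$ is not. It follows that each $Q\in\cW$ is related to at most $N=N(n,L)$ boxes.

Let $\psi_Q$ be a translated and rescaled copy of one fixed smooth nonnegative function, equal to $1$ on $Q$ and supported in $Q(1)$. We use the Whitney type partition of unity
\[
\chi_Q=\psi_Q\Big(\sum_{Q'\in\cW}\psi_{Q'}^2\Big)^{-1/2},\qquad\sum_{Q\in\cW}\chi_Q^2=1 .
\]
Suppose that $P\sim Q\sim Q'$, that $P$ has level $k$, and that $f$ is one of the functions $\chi_Q$, $\chi_Q^2\chi_{Q'}$. In the coordinates $x_j/(\kappa r_j(k))$, the diameter of the support of $f$ and the derivatives of $f$ of order at most $n+2$ are bounded in terms of $n$ and $L$. Hence $f=\int g(h)e_{h^{(k)}}\,dh$ with $\int|g|^2w^{-1}\le C_1^2$, where $C_1=C_1(n,L)$. The Cauchy--Schwarz inequality gives
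\begin{equation}\label{smooth}
\|(\Delta f)\eta\|\le C_1\langle G_k\eta,\eta\rangle^{1/2},\qquad\eta\in\cH .
\end{equation}

For $\xi\in E(S)\cH$ put $\xi_Q=\chi_Q(\tau)\xi$ and
\[
V\xi=\sum_{Q\in\cW}\chi_Q(\tau')\xi_Q .
\]
The sum is finite. If $\xi_Q\ne0$ then $Q(2)$ meets $S$, so it misses $T$. Thus $V$ maps $E(S)\cH$ into $E'(\bbR^n\setminus T)\cH$.

For each $P\in\cW$, say of level $k$, impose on $\xi$ the condition that it be orthogonal to the eigenvectors of $E(P)G_kE(P)$ with eigenvalues $>\varepsilon$. These are $\sum_{P\in\cW}\nu_P$ linear conditions in all. We shall finish by showing that $V$ is injective on the subspace which they define. We have
\[
\Delta(\chi_Q\chi_{Q'})\,\chi_Q(\tau)=\Delta(\chi_Q^2\chi_{Q'})-(\chi_Q\chi_{Q'})(\tau')\,\Delta\chi_Q
\]
and $\xi_Q=\sum_{P\sim Q}\chi_Q(\tau)E(P)\xi$. So for $Q\sim Q'$, \eqref{smooth} gives
\[
\|\Delta(\chi_Q\chi_{Q'})\xi_Q\|\le2C_1\varepsilon^{1/2}\sum_{P\sim Q}\|E(P)\xi\| .
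\]
Since $\xi=\sum_Q\chi_Q(\tau)\xi_Q$, we obtain
\[
\begin{aligned}
\big|\,\|V\xi\|^2-\|\xi\|^2\big|
&=\Big|\sum_{Q\sim Q'}\langle\Delta(\chi_Q\chi_{Q'})\xi_Q,\xi_{Q'}\rangle\Big|\\
&\le2C_1\varepsilon^{1/2}\sum_{P\sim Q\sim Q'}\|E(P)\xi\|\,\|\xi_{Q'}\|\\
&\le2C_1N^2\varepsilon^{1/2}\|\xi\|^2 .
\end{aligned}
\]
The last step uses $\sum_P\|E(P)\xi\|^2=\sum_{Q'}\|\xi_{Q'}\|^2=\|\xi\|^2$. Neither $C_1$ nor $N$ depends on $\kappa$, so we can choose $\kappa$ with $2C_1N^2\varepsilon^{1/2}<1$.\qed

\head{2.1. Theorem} {\em Given a scale for $X$ with constant $L$, there is a pairing $(a_i,b_i)_i$ of $\tau$ and $\tau'$ such that, for every $k\ge0$, the inequalities
\[
|a_i(j)-b_i(j)|\le C\,r_j(k),\qquad1\le j\le n,
\]
hold for all $i$ with at most $2\sum_{l<k}m_l$ exceptions. The constant $C$ depends only on $n$ and $L$.}

\prf Let $K$ be the essential spectrum. Let $I$ and $I'$ be the discrete spectra of $\tau$ and $\tau'$, with each point repeated according to its multiplicity. For each box $Q$ we fix a finite set $\Sigma_Q\subset\sigma(\tau')$. If $Q^*$ meets $K$, it consists of one point of $Q^*\cap K$. Otherwise it is $Q^*\cap\sigma(\tau')$, which is then finite. Say that $Q$ {\em serves} a point $a\notin K$ if $Q^*$ contains $a$ and also a point of $\sigma(\tau')$ different from $a$. Only finitely many boxes serve $a$, since $a$ is not an accumulation point of $\sigma(\tau')$.

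We first construct a map $\beta:I\to I'\amalg K$ with the following properties. Each element of $I'$ has at most one preimage. If $\beta(a)$ is not located at the same point as $a$, then $a$ is charged to a box $Q$ which serves it, and $\beta(a)$ is located in $\Sigma_Q$. Each box $Q$ is charged at most $\nu_Q$ times.

Each element of $I$ has finitely many options. By compactness it suffices to define $\beta$ on the elements lying over a finite set $S_0$ of eigenvalues. Consider the finite network with a source, a sink, a vertex for each $a\in S_0$, two vertices $Q_-,Q_+$ for each box serving some point of $S_0$, and a vertex $b'$ for each point $b$ which belongs to $S_0\cap\sigma(\tau')$ or to one of the corresponding sets $\Sigma_Q$. The edges and their capacities are
\[
\begin{array}{ll}
\mbox{source}\to a&\quad\rank E(\{a\}),\\
a\to a',\mbox{ if }a\in\sigma(\tau')&\quad\infty,\\
a\to Q_-,\mbox{ if $Q$ serves }a&\quad\infty,\\
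Q_-\to Q_+&\quad\nu_Q,\\
Q_+\to b',\mbox{ if }b\in\Sigma_Q&\quad\infty,\\
b'\to\mbox{sink, if }b\notin K&\quad\rank E'(\{b\}),\\
b'\to\mbox{sink, if }b\in K&\quad\infty .
\end{array}
\]
Take a cut of finite capacity. Let $S\subset S_0$ be the set of points whose edge from the source is not cut, and let $\Sigma$ be the set of points whose edge to the sink is cut. Then $\Sigma$ is a finite part of the discrete spectrum of $\tau'$, so $T=\sigma(\tau')\setminus\Sigma$ is closed. Because of the edges $a\to a'$, it is disjoint from $S$. If $Q^*$ meets both $S$ and $T$, then $Q$ serves a point of $S$ and $\Sigma_Q$ meets $T$, so the edge $Q_-\to Q_+$ must be cut. By Proposition~2.1 the capacity of the cut is at least
\[
\rank E(S_0\setminus S)+\rank E'(\Sigma)+\sum_{Q\in\cQ}\nu_Q\ge\rank E(S_0).
\]
The max-flow min-cut theorem \cite{FF} now gives an integer flow which saturates all edges from the source. Its decomposition into paths defines $\beta$.

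Exchanging $\tau$ and $\tau'$ we get in the same way a map $\beta':I'\to I\amalg K$, with capacities which again satisfy \eqref{cap}. We combine the two maps as in the Schr\"oder--Bernstein theorem. In the directed graph which they define on $I\amalg I'$, each vertex has at most one predecessor and at most one successor. Hence each component has at most one vertex without a predecessor. In the components where there is such a vertex and it belongs to $I'$, take the pairs $(\beta'(b),b)$. In all other components take the pairs $(a,\beta(a))$. Every element of $I\amalg I'$ is used exactly once, so this is a pairing.

A pair which is not charged has $a_i=b_i$. A pair charged to a box of level $l\ge k$ has $\|a_i-b_i\|_k\le\|a_i-b_i\|_l\le6L+1$. By \eqref{cap} at most $2\sum_{l<k}m_l$ pairs are charged to boxes of level less than $k$.\qed

\bigskip
Using the same numbers $r_j(k)$ for all $j$ we get a pairing which does not depend on the choice of an ideal.

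\head{2.1. Corollary} {\em There is a pairing of $\tau$ and $\tau'$ such that, for every $m\ge1$, the $m$-th largest of the distances $\dist(a_i,b_i)$ is at most $C_n\max_j\bar s_m(X_j)$. The constant $C_n$ depends only on $n$.}

\prf We may assume $X\ne0$. The numbers $\mu(m)=\max_j\bar s_m(X_j)$ are positive, decrease to $0$ and satisfy $\mu(2m)\ge\mu(m)/2$. Put $r_j(k)=r(k)=2^{-k}\mu(1)$ and let $m_k$ be the number of $m$ with $\mu(m)>r(k)$. This is a scale with $L=2$. We have $m_{k+1}\ge2m_k$, and hence $2\sum_{l<k}m_l\le m_{k+1}$. Given $m$, choose $k$ with $r(k+1)<\mu(m)\le r(k)$, so that $m_k<m$. By Theorem~2.1, used at the level $\max(k-1,0)$, fewer than $m$ of the distances exceed $4C\mu(m)$.\qed

\bigskip
The means cannot be replaced by the singular values themselves. The hermitian matrix with eigenvalues $1,\dots,m$ has a positive rank one perturbation $X_1$ which raises each eigenvalue by $1/2$. In every pairing all $m$ distances are then at least $1/2=\bar s_m(X_1)$.

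To pass to ideals, let $x^{[m]}$ denote the sequence $x$ with each term repeated $m$ times. We consider two conditions on a norming function $\Phi$. Each is required for some $c,\theta\in(0,1)$, all $m\geq 1$ and all finitely supported $x$:
\begin{align}
\Phi(x^{[m]})&\le c^{-1}m^{1-\theta}\,\Phi(x),\label{low}\\
\Phi(x^{[m]})&\ge c\,m^{\theta}\,\Phi(x).\label{up}
\end{align}
They say respectively that the lower Boyd index is $>1$ and that the upper Boyd index is finite. The first is the quantitative Kuroda condition of \cite{X3}. The norming functions of $\cC_p$ and of the Lorentz $(p,1)$-ideal $\cC_p^-$ satisfy both when $1<p<\infty$. Those of the Macaev ideal and of the compact operators satisfy \eqref{low}.

We call $\varphi\in\cF([n])$ {\em admissible} if all its components satisfy \eqref{low} and, in addition, either they are all equal or they all satisfy \eqref{up}. The {\em pairing distance} is
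\[
\pi_\varphi(\tau,\tau')=\inf\max_{1\le j\le n}\varphi(j)\big((a_i(j)-b_i(j))_i\big),
\]
where the infimum is over the pairings with $(a_i(j)-b_i(j))_i\in\ell^{(0)}_{\varphi(j)}$ for all $j$. We use this definition for any two commuting $n$-tuples, with the value $\infty$ if the essential spectra differ or if there is no such pairing.

\head{2.2. Corollary} {\em If $\varphi$ is admissible and $X\in\cG_\varphi^{(0)}$, then
\[
\pi_\varphi(\tau,\tau')\le C_\varphi|X|_\varphi ,
\]
where $C_\varphi$ depends only on $\varphi$.}

\prf Let $x$ be a nonnegative decreasing sequence and $\bar x$ its sequence of arithmetic means. Then
\[
\bar x_m=\int_0^1x_{\lceil mu\rceil}\,du\le\sum_{l\ge1}2^{-l}\big(x^{[2^l]}\big)_m .
\]
So under \eqref{low}, $x\in\ell_\Phi^{(0)}$ implies $\bar x\in\ell^{(0)}_\Phi$ and $\Phi(\bar x)\le C_\Phi\Phi(x)$. Together with Corollary~2.1 this settles the case of equal components.

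Assume now that all components satisfy \eqref{up}, with the same $c$ and $\theta$, and that $X\neq0$. Let $y^j$ be the sequence of means of $(s_m(X_j))_m+|X|_\varphi(1,0,0,\dots)$. It is strictly positive, it lies in $\ell^{(0)}_{\varphi(j)}$, and its norm is at most a constant times $|X|_\varphi$. Fix an integer $M$ with $M^\theta\ge4$ and put $y^{j,l}=(y^j_{mM^l})_{m\ge1}$. Since $(y^{j,l})^{[M^l]}\le y^j$, \eqref{up} gives $\varphi(j)(y^{j,l})\le c^{-1}4^{-l}\varphi(j)(y^j)$. Therefore
\[
z^j=\sum_{l\ge0}2^l\,y^{j,l}
\]
converges in $\ell^{(0)}_{\varphi(j)}$, and its norm is at most a constant times $|X|_\varphi$.

Put $r_j(k)=z^j_{M^k}$ and $m_k=M^k-1$. We have $r_j(k)=y^j_{M^k}+2r_j(k+1)$ and $y^j_{M^k}\le My^j_{M^{k+1}}\le Mr_j(k+1)$, so this is a scale with $L=M+2$. Also $2\sum_{l<k}m_l<M^k$. Take the pairing of Theorem~2.1. If $M^k\le m<M^{k+1}$, the $m$-th largest of the numbers $|a_i(j)-b_i(j)|$ is at most
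\[
Cr_j(k)\le CLr_j(k+1)\le CLz^j_m ,
\]
which proves the assertion.\qed

\section{Eigenvalues off the unperturbed spectrum}
\label{sec3}

If we only ask how far the eigenvalues of $\tau'$ are from $\sigma(\tau)$, no condition on the ideal is needed. For normal operators and $\cC_p$ with $p\ge2$ such a bound is due to Bouldin \cite{B}. We shall use the unitary operators whose limits define the wave operators. The next proposition comes from keeping the remainder in the determinant inequality of Rotfel'd and Seiler--Simon (see \cite{SS}). We add up the remainders over all scales, as is done in quantitative differentiation (see \cite{CKN}).

\head{3.1. Proposition} {\em Let $H$ be self-adjoint, let $Y=Y^*\in\cC_1$ and put $W(s)=e^{isH}e^{-is(H+Y)}$. Then
\[
\int_0^\infty\big|(W(s)-I)^*(W(-s)-I)\big|_2^2\,\frac{ds}{s^2}\le72\,|Y|_1 .
\]}

\prf Let $\lambda(s)=\log\det(I+|W(s)-I|)$. The singular values of $W(s)-I$ are those of $e^{isH}-e^{is(H+Y)}$, so $\lambda$ is even and $0\le\lambda(s)\le|s|\,|Y|_1$.

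Fix $s$ and put $A=W(s)-I$, $B=W(-s)-I$, $R=|A|+|B|$. Since $A$ and $B$ are normal, $|\langle(A-B)\xi,\eta\rangle|\le\|R^{1/2}\xi\|\,\|R^{1/2}\eta\|$. Hence $A-B=R^{1/2}DR^{1/2}$ with $\|D\|\le1$. On the other hand $A-B=e^{-isH}(W(2s)-I)e^{is(H+Y)}$. Using exterior powers we get
\[
e^{\lambda(2s)}=\sum_{m\ge0}|\Lambda^m(A-B)|_1\le\sum_{m\ge0}|\Lambda^mR^{1/2}|_2^2=\det(I+R).
\]
Let $P=|A|(I+|A|)^{-1}$ and $Q=|B|(I+|B|)^{-1}$. Then
\[
I+R=(I+|A|)(I-PQ)(I+|B|),
\]
and the eigenvalues of $PQ$ lie in $[0,1)$. It follows that
\[
2\lambda(s)-\lambda(2s)\ge-\log\det(I-PQ)\ge\Tr PQ .
\]
Since $\|A\|,\|B\|\le2$ we have $|A|^2\le6P$ and $|B|^2\le6Q$, so that
\[
|A^*B|_2^2=\Tr|A|^2|B|^2\le36\,(2\lambda(s)-\lambda(2s)).
\]
Finally, for $0<u<v$ a change of variable gives
\[
\int_u^v\frac{2\lambda(s)-\lambda(2s)}{s^2}\,ds
=2\int_u^{2u}\frac{\lambda(s)}{s^2}\,ds-2\int_v^{2v}\frac{\lambda(s)}{s^2}\,ds\le2|Y|_1 ,
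\]
and we let $u\to0$, $v\to\infty$.\qed

\head{3.1. Theorem} {\em Let $(b_i)_i$ be the discrete spectrum of $\tau'$, listed with multiplicities. For every $m\ge1$, the sum of any $m$ of the numbers $\dist(b_i,\sigma(\tau))$ is at most $C_n\max_j|X_j|_{(m)}$, where $C_n$ depends only on $n$.}

\prf Let $N(r)$ be the number of $i$ with $\dist(b_i,\sigma(\tau))>r$. Fix a probability density $v$ in the Schwartz class whose Fourier transform is supported in $[-1,1]^n$, and let $\alpha=\int|h|_1v(h)\,dh$. Put $W(h)=e_h(\tau)e_{-h}(\tau')$ and
\[
Z_r=\int(W(h/r)-I)^*(W(-h/r)-I)\,v(h)\,dh .
\]
If $\xi$ is a unit eigenvector of $\tau'$ whose eigenvalue $b$ satisfies $\dist(b,\sigma(\tau))>r$, then
\begin{equation}\label{one}
\langle Z_r\xi,\xi\rangle=\iint\big(e^{-ih\cdot(x-b)/r}-1\big)^2v(h)\,dh\,d\langle E(x)\xi,\xi\rangle=1 .
\end{equation}

Let $Y_j$ be the part of $X_j$ corresponding to its $m$ eigenvalues of largest modulus, and let $t=\max_js_m(X_j)$. Then $\|X_j-Y_j\|\le t$ and $|Y_j|_1=|X_j|_{(m)}$. Define $\widetilde Z_r$ in the same way as $Z_r$, with
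\[
\widetilde W(h)=e^{ih\cdot\tau}e^{-i(h\cdot\tau+h\cdot Y)}
\]
in place of $W(h)$. We have $\|W(h)-\widetilde W(h)\|\le t|h|_1$, and therefore $\|Z_r-\widetilde Z_r\|\le4\alpha t/r$. If $r>8\alpha t$, then by \eqref{one} there are $N(r)$ orthonormal vectors $\xi$ with $|\langle\widetilde Z_r\xi,\xi\rangle|\ge1/2$. Hence
\[
N(r)\le4|\widetilde Z_r|_2^2\le4\int\big|(\widetilde W(h/r)-I)^*(\widetilde W(-h/r)-I)\big|_2^2\,v(h)\,dh .
\]
We integrate in $r=1/s$ and, for each $h$, apply Proposition~3.1 to $h\cdot\tau$ and $h\cdot Y$. This gives
\[
\sum_i\big(\dist(b_i,\sigma(\tau))-8\alpha t\big)_+=\int_{8\alpha t}^\infty N(r)\,dr\le288\,\alpha\max_j|X_j|_{(m)} .
\]
Since $mt\le\max_j|X_j|_{(m)}$, the theorem holds with $C_n=296\,\alpha$.\qed

\bigskip
Thus the sequence of distances is weakly majorized by $C_n(\sum_js_m(X_j))_m$. By \cite{M} it is the image of the latter sequence under a doubly substochastic matrix. Such a matrix does not increase any symmetric norm, and it maps finitely supported sequences into $\ell^1$. So it acts on every $\ell_\Phi^{(0)}$, and we obtain the following.

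\head{3.1. Corollary} {\em Let $\Phi$ be any norming function and assume $X_j\in\cG_\Phi^{(0)}$ for $1\le j\le n$. Then $(\dist(b_i,\sigma(\tau)))_i$ belongs to $\ell_\Phi^{(0)}$ and its norm is at most $C_n\max_j|X_j|_\Phi$.}

\section{Unitary equivalence modulo normed ideals}
\label{sec4}

Let now $\tau,\tau'$ be any two commuting $n$-tuples and let $\varphi\in\cF([n])$. They are {\em unitarily equivalent mod} $\varphi$ if there are a unitary operator $U$ and $X\in\cG_\varphi^{(0)}$ with $U\tau'(j)U^*=\tau(j)+X_j$ for all $j$. We denote by $d_\varphi(\tau,\tau')$ the infimum of $|X|_\varphi$ over such $U$, with the value $\infty$ if there is none. This distance satisfies the triangle inequality and is subadditive on countable direct sums.

We recall what we need from \cite{V3}. A bounded commuting $n$-tuple $\tau$ is {\em $\varphi$-singular} if there are finite rank positive contractions $A_m\uparrow I$ with $|[\tau,A_m]|_\varphi\to0$. This property passes to direct summands and to bounded countable direct sums (Proposition~3.5 of \cite{V3}), and it is equivalent to diagonalizability modulo $\cG_\varphi^{(0)}$ (Propositions~3.3 and~7.1 there). Every bounded $\tau$ has a largest reducing subspace on which it is $\varphi$-singular, and the projection onto this subspace is in the von~Neumann algebra of $\tau$ (Theorem~6.1 there). We write $\tau=\tau_a\oplus\tau_s$, where $\tau_s$ is the restriction to that subspace, and call $\tau_a$ the {\em $\varphi$-absolutely continuous part}. The decomposition respects direct sums, and $\tau_a$ has no eigenvectors.

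For $f\in C_c^\infty(\bbR)$ one has $|[f(H),A]|_\Phi\le C_f|[H,A]|_\Phi$. Hence a bounded $\tau$ and the $n$-tuple $\arctan\tau=(\arctan\tau(j))_j$ give the same decomposition of the space. For unbounded $\tau$ we define the decomposition to be that of $\arctan\tau$. Bounded direct summands of $\tau_s$ are then $\varphi$-singular in the original sense.

The next two propositions put known results in the form which we need.

\head{4.1. Proposition} {\em Assume that either none or all of the ideals $\cG^{(0)}_{\varphi(j)}$ are equal to $\cC_1$. If $d_\varphi(\tau,\tau')<\infty$, then $\tau_a$ and $\tau'_a$ are unitarily equivalent.}

\head{4.2. Proposition} {\em Let $\varphi\in\cF([n])$ be arbitrary. If $\tau_a$ and $\tau'_a$ are unitarily equivalent, then $d_\varphi(\tau,\tau')\le\pi_\varphi(\tau,\tau')$.}

\bigskip
Both proofs use the following absorption property of commuting $n$-tuples:
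\begin{equation}\label{abs}
\eta=\eta_s\ \mbox{ and }\ \sigma(\eta)\subset\sigma_e(\tau)\quad\Longrightarrow\quad d_\varphi(\tau,\tau\oplus\eta)=0 .
\end{equation}
For bounded $n$-tuples on infinite-dimensional spaces this is Theorem~5.1 of \cite{V3}. The case of a finite-dimensional $\eta$ follows by absorbing infinitely many copies of it. In general, write $\tau=\bigoplus_m\tau_m$ according to a grid of unit cubes. Then $\sigma_e(\tau)=\bigcup_m\sigma_e(\tau_m)$. So we can write $\eta=\bigoplus_m\eta_m$ with $\sigma(\eta_m)\subset\sigma_e(\tau_m)$ and use subadditivity.

\bigskip\noindent{\bf {\em Proof of Proposition~4.1.}}
The formula $\arctan x=\int_0^\infty e^{-u}u^{-1}\sin(ux)\,du$ and \eqref{duh} show that $\arctan\tau$ and $\arctan\tau'$ are unitarily equivalent mod $\varphi$. We may therefore assume that both spectra lie in $[-2,2]^n$. If all the ideals are $\cC_1$, the assertion is Xia's theorem \cite{X1}: for two commuting $n$-tuples with trace class differences, the restrictions to the orthogonal complements of the largest subspaces on which they are diagonalizable mod $\cC_1$ are unitarily equivalent.

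In the other case we use Corollary~2.1 of \cite{V4}, for the algebra of continuous functions on a cube and the subalgebras of polynomials in the single coordinates. It states that two bounded commuting $n$-tuples which differ by an element of $\cG^{(0)}_\varphi$ have unitarily equivalent $\varphi$-absolutely continuous parts, provided that some sequence of continuous unimodular functions tends weakly to $0$ in both functional calculi. By Wiener's theorem there is such a sequence, of the form $e_{h_m}$, whenever both spectral measures are nonatomic.

To remove the atoms, let $H$ be multiplication by the coordinate in $L^2$ of the Cantor measure. The projections $P_m$ onto the functions which are constant on the intervals of the $m$-th generation satisfy $|[H,P_m]|_1\le2(2/3)^m$. Let $\delta$ be the direct sum of the $n$-tuples $(x_1I+H,x_2I,\dots,x_nI)$, where $x$ runs over a countable dense subset of $[-2,2]^n$. Then $\delta$ is $\varphi$-singular, it has no eigenvectors, and $\sigma_e(\delta)\supset[-2,2]^n$. By \eqref{abs}, $\delta$ absorbs $\tau_s$ and $\tau'_s$. So $\tau_a\oplus\delta$ and $\tau'_a\oplus\delta$ are unitarily equivalent mod $\varphi$, and the quoted corollary applies to them.\qed

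\bigskip\noindent{\bf {\em Proof of Proposition~4.2.}}
We may assume that $\tau$ and $\tau'$ have the same essential spectrum $K$ and that $(a_i,b_i)_i$ is a pairing with displacements in the spaces $\ell^{(0)}_{\varphi(j)}$. Choose a countable dense subset of $K$ which contains all points of $K$ occurring in the pairing. Let $\delta$ be the diagonal $n$-tuple having these points as eigenvalues, each with infinite multiplicity. If $K$ is empty, $\delta$ acts on the zero space.

Write $\tau=\tau_a\oplus\tau_d\oplus\eta$, where $\tau_d$ is the restriction to the spectral subspace of $\bbR^n\setminus K$. Then $\eta=\eta_s$ and $\sigma(\eta)\subset K$. By \eqref{abs}, $\tau$ absorbs $\delta$ and $\delta$ absorbs $\eta$. Hence $\tau$ is at distance $0$ from
\[
\tau_a\oplus\tau_d\oplus\delta\ \cong\ \tau_a\oplus\operatorname{diag}(a_i)_i\oplus\delta .
\]
In the same way $\tau'$ is at distance $0$ from $\tau'_a\oplus\operatorname{diag}(b_i)_i\oplus\delta$. After identifying $\tau_a$ with $\tau'_a$, these two $n$-tuples differ by $0\oplus\operatorname{diag}(a_i-b_i)_i\oplus0$.\qed

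\head{4.1. Theorem} {\em Let $\varphi\in\cF([n])$ be admissible. Two commuting $n$-tuples $\tau$ and $\tau'$ are unitarily equivalent mod $\varphi$ if and only if
\begin{itemize}
\item[(i)] $\tau_a$ and $\tau'_a$ are unitarily equivalent,
\item[(ii)] $\sigma_e(\tau)=\sigma_e(\tau')$, and
\item[(iii)] there is a pairing with $(a_i(j)-b_i(j))_i\in\ell^{(0)}_{\varphi(j)}$ for $1\le j\le n$.
\end{itemize}
In this case
\[
C_\varphi^{-1}\pi_\varphi(\tau,\tau')\le d_\varphi(\tau,\tau')\le\pi_\varphi(\tau,\tau'),
\]
where $C_\varphi$ depends only on $\varphi$.}

\prf Sufficiency and the upper bound are Proposition~4.2. Conversely, assume that $U\tau'U^*=\tau+X$ with $X\in\cG_\varphi^{(0)}$. Condition \eqref{low} excludes $\cC_1$, so Proposition~4.1 gives (i). Corollary~2.2 gives $\pi_\varphi(\tau,\tau')\le C_\varphi|X|_\varphi$, which contains (ii), (iii) and the lower bound.\qed

\bigskip
For the ideals of \cite{V4}, $\tau_a$ is the absolutely continuous part with respect to $n$-dimensional Lebesgue measure. For bounded $\tau$ this is proved in section~10 of \cite{V3}, and the change of variables by $\arctan$ preserves null sets. Thus the invariance theorem of \cite{V4} can be completed as follows.

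\head{4.1. Corollary} {\em Let $1<p_j<\infty$ and $p_1^{-1}+\dots+p_n^{-1}=1$. Two commuting $n$-tuples are unitarily equivalent modulo $(\cC^-_{p_1},\dots,\cC^-_{p_n})$ if and only if the multiplicity functions of their Lebesgue absolutely continuous parts agree almost everywhere, their essential spectra coincide, and they have a pairing such that $(a_i(j)-b_i(j))_i$ is in the Lorentz space $\ell^{p_j,1}$ for each $j$.}

\bigskip
Finally we drop the condition on the ideal. When all components of $\varphi$ are equal to $\Phi$ we write $\Phi$ for $\varphi$.

\head{4.2. Theorem} {\em Let $\Phi$ be any norming function and let $\tau$ be a commuting $n$-tuple without discrete spectrum. Let $\tau'$ be a commuting $n$-tuple with discrete spectrum $(b_i)_i$, listed with multiplicities, and put $x=(\dist(b_i,\sigma(\tau)))_i$. Then $\tau$ and $\tau'$ are unitarily equivalent mod $\Phi$ if and only if $\tau_a$ and $\tau'_a$ are unitarily equivalent, $\sigma_e(\tau')=\sigma(\tau)$ and $x\in\ell_\Phi^{(0)}$. In this case
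\[
C_n^{-1}\Phi(x)\le d_\Phi(\tau,\tau')\le\Phi(x),
\]
where $C_n$ depends only on $n$.}

\prf Necessity and the lower bound follow from Proposition~4.1, the invariance of the essential spectrum and Corollary~3.1. For sufficiency and the upper bound, pair each $b_i$ with a nearest point of $\sigma(\tau)$ and apply Proposition~4.2.\qed

\end{document}
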